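# Commutator length of powers and short factorisations in free products of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much can torsion reduce the commutator length of powers of an element $u$ of a free product? We show that the coefficient $2$ in the estimate of Bereznyuk and Klyachko can be replaced with $1+1/s$, where $s$ is the least exponent such that $u^s$ is a product of $s+1$ conjugates of letters of $u$. The new estimate holds for groups acting on trees as well. As an application, we find all values below $1/4$ of the stable commutator length of hyperbolic elements of free products: they are the numbers $\frac14-\frac1{2r}$, where $r=2,3,\dots$

## 0. Introduction

Powers in free groups need many commutators. Schützenberger [Sch59] showed that one commutator never suffices for a nontrivial proper power. Duncan and Howie [DH91] showed that a nontrivial $n$th power needs at least $[n/2]+1$ of them. By Culler [Cull81], this many suffice for $[a,b]^n$.

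Call an element of a free product *elliptic* if it is conjugate into a free factor, and *hyperbolic* otherwise. The *letters* of a hyperbolic element are those of its cyclically reduced form. The results above were extended to free products by studying the equation
$$c_1\cdots c_k\,d_1\cdots d_l=u_1^{n_1}\cdots u_m^{n_m}.\tag{1}$$
Here and below, the $c_i$ denote commutators, the $d_i$ denote elliptic elements, the $u_i$ denote conjugates of one hyperbolic element $u$, and $m,n_i\ge1$. Put
$$n=\sum n_i,\qquad \delta=\sum(n_i-1)+2-2k-l,$$
and let $N\ge2$ be an integer such that every letter of $u$ has order at least $N$.

The number $\delta$ measures the saving due to torsion. Ivanov and Klyachko [IK18] proved that $\delta\le0$ if $N>n$, and Chen [Ch18] proved that $\delta\le2n/N$ if $l=0$. The best estimate so far is the main theorem of Bereznyuk and Klyachko [BK22]. It amounts (see the end of Section 5) to
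$$\delta\le2\left[\frac nN\right]\qquad\text{and}\qquad N\delta+l\le2n.\tag{$*$}$$

Bereznyuk [Be22] showed that, for $m=1$ and $l=0$, nothing better can be said in terms of $n$ and $N$ alone. His extremal elements are products of two elliptic elements. We show that $(*)$ can be improved by a term linear in $n$ for *every other* element.

A *short factorisation of exponent* $q\ge1$ is an equality
$$u^q=y_0y_1\cdots y_q,$$
where each $y_j$ is conjugate to a letter of $u$. Let $s(u)$ be the least exponent of a short factorisation, with $s(u)=\infty$ if there is none.

**Main theorem** (a simplified form). *In any free product, equation (1) implies*
$$\delta\le2\left[\frac nN\right]\qquad\text{and}\qquad N\delta+l\le n+\left[\frac n{s(u)}\right].\tag{$**$}$$

Taking $k=0$, $l=2$, $n=1$ shows that $s(u)=1$ exactly when $u$ is a product of two elliptic elements. For such $u$, inequalities $(**)$ and $(*)$ coincide. For all other $u$, the term $2n$ drops to at most $3n/2$. It drops to $n$ when $s(u)>n$.

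**Corollary 1.** *For $s=s(u)$,*
$$2\operatorname{cl}(u^n)\ge n+1-\left[\frac{n+[n/s]}N\right],\qquad \operatorname{scl}(u)\ge\frac12-\frac1{2N}\left(1+\frac1s\right).$$
*In particular, $\operatorname{scl}(u)\ge\frac12-\frac3{4N}$ unless $u$ is a product of two elliptic elements.*

The theorem and the corollary hold for every group acting on a tree without inversions. In that setting the previous bound was $\operatorname{scl}(u)\ge\frac12-\frac1N$, due to Chen and Heuer [CH19].

Section 1 contains three applications.

- The coefficient $1+1/s$ is exact for every $u$ with $s(u)<\infty$ whose letters all have order $N$ (Theorem 1).
- Below $\frac12-\frac1{2N}$, the stable commutator length is given by an explicit formula (Theorem 2). In particular, *its values below $1/4$ on hyperbolic elements of free products are precisely*
$$0,\ \frac1{12},\ \frac18,\ \frac3{20},\ \frac16,\ \dots,\ \frac14-\frac1{2r},\ \dots$$
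The first gap in this sequence is due to Clay, Forester, and Louwsma [CFL16], and Strietelmeier [St26] studied the form of the elements attaining $1/12$. We claim nothing new about the first two values.
- Some parameters allowed by $(*)$ are impossible for all $u$. For example, $(*)$ allows $d_1d_2d_3=u_1^3\cdots u_m^3$ with $N=3$ for every $m$, but in fact $m$ must have the form $x^2+xy+y^2$ (Theorem 3).

Sections 2 and 3 adapt known tools: Howie diagrams and Klyachko's car-crash lemma [K93]. The new step is in Section 4. We cut a diagram at all collision points and show that only tree-shaped pieces can give a large saving. Section 5 states and proves the main theorem in full. The proof does not use $(*)$.

## Notation

The integer part of $x$ is $[x]$, and $1/\infty=0$. The order of a group element $g$ is $|g|$. Its commutator length $\operatorname{cl}(g)$ is the least number of commutators with product $g$, and is infinite outside the commutator subgroup. Its stable commutator length is $\operatorname{scl}(g)=\inf_{n\ge1}\operatorname{cl}(g^n)/n$. A *map* is a graph embedded in a closed oriented surface so that the complementary regions (*faces*) are discs.

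## 1. Elements of small commutator length

In this section $u$ is a hyperbolic element of a free product, and we use the main theorem as stated in Section 5. The *weight* of a short factorisation $u^q=y_0\cdots y_q$ is $\frac1q\sum_j1/|y_j|$. Let $\tau(u)$ be the supremum of these weights, with $\tau(u)=0$ if there are no short factorisations.

Upper bounds come from a standard covering argument.

**Lemma 1.** *Let $g=y_0\cdots y_q$ in some group, where $q\ge1$ and $y_j$ has finite order $p_j\ge2$. Then $\operatorname{scl}(g)\le\frac12\bigl(q-\sum1/p_j\bigr)$. If all $p_j$ equal $N$ and $q(N-1)$ is even, then $\operatorname{cl}(g^N)\le q(N-1)/2$.*

**Proof.** We may assume that the group is the free product of the $\langle y_j\rangle$. This is the orbifold group of a disc with $q+1$ cone points, with boundary $g$ and Euler characteristic $\chi=\sum1/p_j-q\le0$.

A homomorphism onto a finite group $Q$ that is injective on each factor gives a connected covering surface $S$ with $\chi(S)=|Q|\chi$. Its boundary covers $g$ with total degree $|Q|$, so $\operatorname{scl}(g)\le-\chi(S)/(2|Q|)$ by [Cal09, Proposition 2.10]. Taking $Q=\prod\langle y_j\rangle$ proves the first claim.

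For the second, take $Q=\mathbb Z/N$ and send each $y_j$ to $\pm1$. Choose the signs so that $g\mapsto1$ if $q$ is even, and $g\mapsto2$ if $q$ is odd (then $N$ is odd). The image of $g$ generates $Q$, so $\partial S$ is one circle representing $g^N$. Since $\chi(S)=1-q(N-1)$, the genus is $q(N-1)/2$. ∎

**Theorem 1.** *Let all letters of $u$ have the same finite order $N$, and let $s=s(u)<\infty$. Then*
$$\operatorname{scl}(u)=\frac12-\frac{s+1}{2sN}.$$
*If $s(N-1)$ is even, then $\operatorname{cl}(u^{sNt})=\bigl[t(sN-s-1)/2\bigr]+1$ for all $t\ge1$.*

**Proof.** Corollary 1 gives both lower bounds. Lemma 1, applied to $u^s$, gives the upper bound for scl. When $s(N-1)$ is even, it also gives $\operatorname{cl}(u^{sN})\le s(N-1)/2$. Now apply to $g=u^{sN}$ the inequality
$$\operatorname{cl}(g^t)\le t(\operatorname{cl}(g)-1)+[t/2]+1\qquad(g\ne1),$$
which follows from Culler's bound (see the proof of Lemma 2 in [BK22]). ∎

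**Example.** Let $N\ge3$ be odd, and let
$$w=abab^{-2}a^{-1}ba^{-1}b^{-1}\in\langle a\rangle_N*\langle b\rangle_N.$$
Deleting the 1st, 7th and 12th letters of $w^2$ leaves a word equal to $1$. Thus $w^2$ is a product of three conjugates of letters.

A hyperbolic product of two elliptic elements has a cyclically reduced form $xvyv^{-1}$ with $x,y$ letters. For $w$, the letters $x,y$ would occupy places $(1,5)$, $(2,6)$, $(3,7)$ or $(4,8)$. These choices require $b=1$, $a^2=1$, $b=1$ and $b^2=1$, respectively. Hence $s(w)=2$ and $\operatorname{scl}(w)=\frac12-\frac3{4N}$.

For $N=3$ we get $\operatorname{cl}(w^{6t})=[3t/2]+1$, whereas $(*)$ gives only the lower bound $t+1$. Factorisations of a square into three involutions already appear in [CER94].

**Theorem 2.** *Let all letters of $u$ have order at least $N$.*

a) *If $\operatorname{scl}(u)<\frac12-\frac1{2N}$, then $\operatorname{scl}(u)=\frac12(1-\tau(u))$, and $\tau(u)$ is the weight of a short factorisation into elements of finite order.*

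b) *For fixed $N$ and $c<\frac12-\frac1{2N}$, only finitely many numbers below $c$ occur as $\operatorname{scl}(u)$, over all free products and all such $u$.*

c) *The values below $\frac14$ of scl on hyperbolic elements of free products are exactly $\frac14-\frac1{2r}$, where $r\ge2$ is an integer. If $\operatorname{scl}(u)=\frac14-\frac1{2r}$ with $r$ prime, then $u$ is a product of two elements of orders $2$ and $r$.*

**Proof.** a) Assertion c) of the main theorem, with $m=1$ and $l=0$, gives
$$\operatorname{scl}(u)\ge\tfrac12\bigl(1-\max(1/N,\tau(u))\bigr).$$
Therefore $\tau(u)>1/N$. The weights of factorisations of exponent $q$ form a finite set and do not exceed $(1+1/q)/N$. So the supremum is attained, say by $u^q=y_0\cdots y_q$. All orders $p_j=|y_j|$ are finite, since otherwise the weight would be at most $1/N$. Lemma 1, applied to $u^q$, gives $\operatorname{scl}(u)\le\frac12(1-\tau(u))$.

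b) Rewrite the result of a) as
$$\operatorname{scl}(u)=\frac12-\frac1{2N}-\frac\theta{2q},\qquad\text{where}\quad\theta=\frac1N-\sum_j\left(\frac1N-\frac1{p_j}\right)>0.$$
We have $\theta\le1/p_j$ for each $j$. So a positive lower bound on $\theta/q$ bounds $q$ and all the $p_j$.

c) Take $N=2$, which is always allowed. Each $p_j>2$ contributes at least $1/6$ to the sum, so there are at most two such orders. If there is at most one, then $1/\theta=\max p_j$. If there are two, they are $(3,3)$, $(3,4)$ or $(3,5)$, and $1/\theta$ is $6$, $12$ or $30$. Hence $r=q/\theta$ is an integer and $r\ge2$. If $r$ is prime, then $q=1$ and the two orders are $2$ and $r$.

It remains to realise each value, which the familiar example $u=ab\in\langle a\rangle_2*\langle b\rangle_r$ does. Indeed, $\operatorname{scl}(u)\le\frac14-\frac1{2r}$ by Lemma 1, so a) applies. If some $y_j$ is conjugate to $b$, then $\theta\le1/r$. Otherwise, abelianising shows that $r$ divides $q$. In both cases $\theta/q\le1/r$, so $\operatorname{scl}(u)=\frac14-\frac1{2r}$. ∎

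**Theorem 3.** *The equation $d_1d_2d_3=u_1^3\cdots u_m^3$ of type (1) has a solution in some free product without involutions if and only if $m=x^2+xy+y^2$ for some $x,y\in\mathbb Z$.*

**Proof.** We reduce the problem to coverings of a Euclidean orbifold. Arithmetic conditions of this kind for such coverings are known from Pascali and Petronio [PP09].

Let $\zeta=e^{2\pi i/3}$, and let $\Delta$ be the group of transformations $z\mapsto\zeta^jz+\lambda$ with $\lambda\in\mathbb Z[\zeta]$. Then $\mathbb C/\Delta$ is a sphere with three cone points of order $3$. The numbers $x^2+xy+y^2$ are the norms of elements of the principal ideal domain $\mathbb Z[\zeta]$.

Suppose that a solution exists. For $N=3$ we have $N\delta+l=3(2m-1)+3=2n$. Assertion d) of the main theorem gives a connected bipartite map with $3m$ edges and hexagonal faces, in which three vertices have degree $1$ and the rest have degree $3$.

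This map defines a branched covering of the sphere of degree $3m$, with the two classes of vertices and the face centres lying over three points. All local degrees there are $1$ or $3$. So it is an orbifold covering $\mathbb C/H\to\mathbb C/\Delta$ with $|\Delta:H|=3m$. Since local degree $1$ occurs, $H$ contains a rotation. Hence the translations in $H$ form an ideal of index $3m$ in $\mathbb Z[\zeta]$. Its generator has norm $3m$, so it is divisible by $1-\zeta$, and the quotient has norm $m$.

Conversely, let $\mu$ have norm $m$, and let $H\le\Delta$ be defined by $\lambda\in(1-\zeta)\mu\mathbb Z[\zeta]$. Then $H$ has index $3m$, and $\mathbb C/H$ is a sphere with three cone points. All three lie over the image of $0$, because the rotation centres of $H$ belong to $\mathbb Z[\zeta]$.

Remove a small disc around another cone point of $\mathbb C/\Delta$. The remaining orbifold has group $\langle a\rangle_3*\langle b\rangle_3$ and boundary $ab$. Its preimage is a sphere with three cone points and $m$ holes, each representing a conjugate of $(ab)^3$. The standard relation in the group of this preimage is the required solution. ∎

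## 2. Howie diagrams

From now on, $G$ is a group acting without inversions on a tree $\mathcal T$. An element is *elliptic* if it fixes a vertex, and *hyperbolic* otherwise. Let $\dots,v_0,v_1,\dots$ be the axis of a hyperbolic element $u$, numbered so that $uv_i=v_{i+T}$ with $T\ge1$.

A *letter of $u$ at position $i$* is an element of
$$L_i=\{g\in G\mid gv_i=v_i,\ gv_{i-1}=v_{i+1}\}.$$
Let $N_i$ be the least $d\ge1$ such that some product of $d$ elements of $L_i$ equals $1$, with $N_i=\infty$ if there is no such $d$. This is the relative order used in [CH19]. It is at least $2$ and depends only on $i$ modulo $T$.

Short factorisations, $s(u)$ and $\tau(u)$ are defined as before. In the weight, a factor conjugate to a letter at position $i$ now contributes $1/N_i$.

For a free product of groups $A_j$, take the Bass–Serre tree in which each $g\in G$ is joined to the cosets $gA_j$. Each nonempty $L_i$ is then a single element, conjugate to a letter in the usual sense, and $N_i$ is its order. So the definitions agree with the earlier ones.

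We use a variant of the diagrams of [How83], [IK18] and [BK22]. Fix elements $x_i\in G$, for $i\in\mathbb Z/T$, such that $x_1\cdots x_T$ is conjugate to $u$. They will be chosen in Lemma 2.

Consider a finite graph without isolated vertices, with a cyclic order on the half-edges at each vertex. The gaps between consecutive half-edges are *corners*. The other half of the edge containing a half-edge $\varepsilon$ is $\bar\varepsilon$. Suppose that each corner has a *position* in $\mathbb Z/T$, each half-edge has a label $h_\varepsilon\in G$, and each vertex is declared *interior* or *exterior*.

A half-edge has *type* $(i,j)$ if it is preceded by a corner of position $i$ and followed by a corner of position $j$. The *label of a vertex* is the cyclic word $x_{i_1}h_{\varepsilon_1}\cdots x_{i_d}h_{\varepsilon_d}$ read from its corners and half-edges. We call all this a *diagram* if three conditions hold.

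- **(D1)** If $\varepsilon$ has type $(i,j)$, then $j\ne i+1$, the half-edge $\bar\varepsilon$ has type $(j-1,i+1)$, and $h_{\bar\varepsilon}=h_\varepsilon^{-1}$.
- **(D2)** If $\varepsilon$ has type $(i,i)$, then $x_ih_\varepsilon$ is conjugate to an element of $L_i$.
- **(D3)** Every interior vertex has label equal to $1$. If all its corners have position $i$, then its degree is at least $N_i$.

The *successor* of the corner preceding $\varepsilon$ is the corner following $\bar\varepsilon$. The cyclic orders make the graph a map, whose faces are the cycles of the successor permutation. By (D1), passing to the successor increases the position by one. So all positions occur equally often in a diagram $\Gamma$, say $n(\Gamma)$ times, and $\Gamma$ has $n(\Gamma)T/2$ edges.

The next lemma is the usual transversality construction; compare [Cull81], [IK18] and [CH19].

**Lemma 2.** *If (1) holds, then, for suitable $x_i$, there is a diagram $\Gamma$ with faces of perimeters $n_1T,\dots,n_mT$ and the following property. Let $\Gamma$ have $V_0$ interior vertices, $l'$ exterior vertices and $E$ edges, and put $\delta'=V_0-E+n$. Then*
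$$\delta\le\delta'\qquad\text{and}\qquad\delta+l\le\delta'+l'.\tag{2}$$
*If both are equalities, then $\Gamma$ is a map on a connected surface of genus $k$.*

**Proof.** Let $EG$ be a contractible complex with a free $G$-action. Put $\widetilde X=EG\times\mathcal T$ and $X=\widetilde X/G$. Let $Y\subset X$ be the image of the fibres over the midpoints of edges. As there are no inversions, $Y$ has a neighbourhood $Y\times(-1,1)$.

Mark one point in each component of $Y$, and join it by a path to the base point of $X$. Every path between marked points then has a label in $G=\pi_1(X)$, and labels multiply under concatenation.

Choose a $u$-invariant line in $\widetilde X$ that projects homeomorphically onto the axis and crosses the fibres over midpoints at lifts of marked points. These points cut it into paths $\tilde\xi_i$, where $\tilde\xi_i$ passes over $v_i$. Let $\xi_i$ be the image of $\tilde\xi_i$ in $X$, and let $x_i$ be its label. The loop $\gamma=\xi_1\cdots\xi_T$ represents the conjugacy class of $u$.

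Equation (1) gives a mapping $f\colon\Sigma\to X$, where $\Sigma$ is a connected oriented surface of genus $k$ with $m+l$ boundary circles. The first $m$ circles, with their boundary orientation, map to the loops $\gamma^{n_i}$. The other $l$ circles, which we call *elliptic*, map to loops missing $Y$.

Make $f$ transverse to $Y$, keeping it fixed on the boundary. Cut $\Sigma$ along the arcs of $f^{-1}(Y)$, ignoring its closed components, and call the resulting parts *regions*. Each non-elliptic boundary circle of a region consists alternately of copies of the paths $\xi_i$ and sides of arcs.

These circles are the vertices of $\Gamma$, and the arcs are its edges. A copy of $\xi_i$ is a corner of position $i$. A side of an arc is a half-edge, labelled by its image under $f$. Everything is read along the boundary orientation of the region. A vertex is interior if its region is a disc.

The type and the label of $\bar\varepsilon$ are as in (D1) by construction. Let $\varepsilon$ have type $(i,j)$, and lift the path $\xi_i\,f(\varepsilon)\,\xi_j$ so that it begins with $\tilde\xi_i$. The lift ends with $g\tilde\xi_j$ for some $g\in G$. Both corners adjoin the same side of the arc, so
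$$gv_j=v_i,\qquad gv_{j-1}=v_{i+1}.$$
If $j=i+1$, then $g$ inverts an edge, which is impossible. If $j=i$, then $g\in L_i$, and $x_ih_\varepsilon$ is conjugate to $g$ by an element depending only on $i$. This proves (D1) and (D2). It also proves (D3), since the boundary of a disc has trivial label.

Finally, $\delta=\chi(\Sigma)+n$ and $\chi(\Sigma)=\sum_R\chi(R)-E$, where $R$ runs over the regions. Hence $\delta-\delta'$ is the sum of $\chi(R)$ over the regions other than discs, and so is non-positive.

Let such a region have $l_R$ elliptic circles and $b_R$ other boundary circles. Every region adjoins an arc, so $b_R\ge1$, and no elliptic circle bounds a disc region. Therefore
$$\chi(R)\le2-b_R-l_R\le b_R-l_R.$$
Summing gives $\delta-\delta'\le l'-l$.

If both inequalities in (2) are equalities, then each non-disc region is an annulus with one elliptic circle. Capping off the boundary of $\Sigma$ then gives the surface of the map $\Gamma$. ∎

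**Lemma 3.** *If a diagram $P$ is a tree, then $u^{n(P)}$ is a product of conjugates of its vertex labels, each used once.*

**Proof.** Write the labels of the two ends of an edge as $Uh_\varepsilon$ and $h_{\bar\varepsilon}W$. Replace them with the single cyclic word $UW$, which equals their product. Repeat for every edge. Since $P$ is a tree, each step merges two different words. In the one word that remains, every corner is followed by its successor. So this word is a cyclic shift of $(x_1\cdots x_T)^{n(P)}$. ∎

## 3. Motions

Put a car at each corner of position $0$, and let every car pass to the successor corner once a minute. A complete collision occurs at a vertex when all its corners are occupied at once. Accordingly, a *collision vertex of position $i$* is a vertex all of whose corners have position $i$. Every vertex of degree one is a collision vertex.

The car-crash lemma bounds the number of collision vertices from below. We need an exact form of this count, closely related to Chen's count of descending edges [Ch18].

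Let $\langle a\rangle\in\{0,\dots,T-1\}$ be the residue of $a$ modulo $T$. The *winding number* of a vertex $v$ is
$$\rho(v)=\frac1T\sum\langle i-j\rangle,$$
with one term for each half-edge at $v$, where $(i,j)$ is its type. The sum telescopes modulo $T$. So $\rho(v)$ is a non-negative integer, and it vanishes exactly at collision vertices.

**Winding lemma.** *For a diagram $\Gamma$ with $V$ vertices and $E$ edges,*
$$\sum_v(1-\rho(v))=V-E+n(\Gamma).$$

**Proof.** By (D1), $\langle i-j\rangle\le T-2$. So the two halves of an edge contribute $\langle i-j\rangle+\langle j-i-2\rangle=T-2$. Thus $\sum\rho(v)=E(T-2)/T=E-n(\Gamma)$. ∎

The following lemma is needed only for the inequality $\delta\le2[n/N]$. The idea of halving the period comes from [BK22].

**Half-period lemma.** *If a diagram is a tree, then any $[T/2]$ consecutive positions include the position of a collision vertex.*

**Proof.** We use only the conditions on types in (D1), which are invariant under a shift of all positions. So let the given positions be $I=\{1,\dots,p\}$, where $p=[T/2]$. Define an injective function on $\mathbb Z/T$ by
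$$\eta(i)=2(p-i)\ \text{ for }0\le i\le p,\qquad\eta(i)=2(i-p)-1\ \text{ for }p<i<T.$$
For $j\in I$, the value $\eta(j-1)$ is even and $\eta(j)=\eta(j-1)-2$. For $j\notin I$, we have $\eta(j)\ge\eta(j-1)+1$; for $j=0$ this uses $T\le2p+1$.

Call a half-edge of type $(i,j)$ *rising* if $\eta(i)<\eta(j-1)$. By (D1), exactly one half of each edge is rising. A tree has more vertices than edges, so at some vertex $v$ all half-edges are rising.

Put $\varphi=[\eta/2]$, and consider a half-edge of type $(i,j)$ at $v$.

- If $j\notin I$, then $\eta(j)\ge\eta(i)+2$, so $\varphi(j)>\varphi(i)$.
- If $j\in I$, then $\eta(j-1)$ is even and exceeds $\eta(i)$, so $\varphi(j)=\varphi(j-1)-1\ge\varphi(i)$.

Thus $\varphi$ never decreases as we go around $v$, so it is constant there. The first case therefore never occurs, and all positions at $v$ lie in $I$. Since $\varphi$ is injective on $I$, these positions coincide. ∎

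## 4. Pieces

Let $\Gamma$ be the diagram from Lemma 2. Cut each collision vertex of degree $d$ and position $i$ into $d$ exterior vertices of degree one, called *leaves*. Each leaf keeps one half-edge, with its label, and has one corner of position $i$.

No half-edge changes its type, so the result is again a diagram. Its connected components are the *pieces* of $\Gamma$. The leaves of a piece are its only collision vertices.

For a piece $P$, we use the following numbers:

- $n_P=n(P)\ge1$, so that $\sum n_P=n$;
- $\chi_P$, the number of vertices minus the number of edges, so that $\chi_P\le1$, with equality exactly for trees;
- $\lambda_P$, the number of leaves;
- $o_P$, the number of exterior vertices other than leaves;
- the *excess* $e_P=o_P+\sum(\rho(v)-1)$, with the sum taken over all vertices other than leaves, so that $e_P\ge o_P\ge0$.

A piece is *tight* if it is a tree with zero excess.

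**Cutting lemma.** *Let $\Gamma$ have $M$ interior and $M'$ exterior collision vertices. Then*
$$\delta'=M-\sum_Pe_P,\qquad l'=M'+\sum_Po_P,\tag{3}$$
*and every piece satisfies*
$$\lambda_P+o_P=n_P+\chi_P+e_P.\tag{4}$$
*Moreover, for any $N\ge2$:*

a) *if $P$ is not tight, then $\lambda_P+o_P-Ne_P\le n_P$;*

b) *if $P$ is tight, then $\lambda_P=n_P+1$, and there is a short factorisation of exponent $n_P$ with one factor for each leaf, conjugate to a letter at the position of that leaf.*

**Proof.** The formula for $l'$ is immediate. The winding lemma for $\Gamma$ reads
$$M+M'-\sum_P(e_P-o_P)=\delta'+l',$$
which gives the formula for $\delta'$. The winding lemma for $P$ reads $\lambda_P-(e_P-o_P)=\chi_P+n_P$, which is (4).

By (4), $\lambda_P+o_P-Ne_P=n_P+\chi_P-(N-1)e_P$. If $P$ is not tight, then $\chi_P\le0$ or $e_P\ge1$. This proves a).

If $P$ is tight, then $o_P=0$ and $\lambda_P=n_P+1$. All vertices other than leaves are interior, so their labels are trivial. Lemma 3 and (D2) now give b). ∎

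## 5. Main theorem

**Main theorem.** *Let a group $G$ act on a tree without inversions. Let $u\in G$ be hyperbolic, and let $N$ be an integer with $2\le N\le N_i$ for all $i$. If equation (1) holds in $G$, then:*

a) $N\delta+l\le n+[n/s(u)]$;

b) $\delta\le2[n/N]$;

c) $\delta\le n\cdot\max\bigl(1/N,\ \tau(u)\bigr)$;

d) *if $N\delta+l=2n$, then $s(u)=1$, and the connected surface of genus $k$ carries a bipartite map with faces of perimeters $2n_1,\dots,2n_m$, in which $l$ vertices have degree $1$ and all others have degree $N$.*

**Proof.** Take the diagram $\Gamma$ from Lemma 2 and cut it into pieces.

a) Let $t$ be the number of tight pieces. Each has $n_P\ge s(u)$ by the cutting lemma, so $t\le[n/s(u)]$. By (D3), $\sum\lambda_P\ge NM+M'$. Using (2), (3) and the cutting lemma, we obtain
$$\begin{aligned}N\delta+l&=(N-1)\delta+(\delta+l)\le N\delta'+l'\\&=NM+M'+\sum_P(o_P-Ne_P)\le\sum_P(\lambda_P+o_P-Ne_P)\le n+t.\end{aligned}\tag{5}$$

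b) Let $I=\{1,\dots,[T/2]\}$. In each piece we select some leaves.

- If $P$ is not a tree, select any $\min(\lambda_P,n_P)$ leaves.
- If $P$ is a tree, then $\lambda_P\ge n_P+1\ge2$ by (4). Select $n_P+1$ leaves, including one with position in $I$ and one with position outside $I$. Both exist by the half-period lemma.

In either case, (4) shows that at most $e_P$ leaves of $P$ are unselected. Also, at most $n_P$ selected leaves have positions in $I$, and at most $n_P$ have positions outside $I$.

So at least $M-\sum e_P=\delta'$ interior collision vertices have all their leaves selected. Each such vertex has at least $N$ leaves, all of one position. Hence at most $[n/N]$ of these vertices have positions in $I$, and at most $[n/N]$ have positions outside $I$. Thus $\delta\le\delta'\le2[n/N]$.

c) Give a leaf of position $i$ the mass $1/N_i$, and let $\omega_P$ be the total mass of the leaves of $P$. By (D3), the leaves from an interior collision vertex have total mass at least $1$. So (2) and (3) give
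$$\delta\le\sum_P(\omega_P-e_P).$$
If $P$ is not tight, its term is at most $(\lambda_P-Ne_P)/N\le n_P/N$. If $P$ is tight, then $\omega_P/n_P$ is the weight of a short factorisation, so its term is at most $n_P\tau(u)$. Summing proves c).

d) Since $t\le n$, every inequality in (5) is now an equality, and $t=n$. This has three consequences.

- Both inequalities in (2) are equalities. So $l'=l$, and $\Gamma$ is a map on a connected surface of genus $k$.
- Every piece is tight and has $n_P=1$. In particular, $s(u)=1$ and $M'=l$.
- Interior collision vertices have degree $N$, and exterior ones have degree $1$.

Each piece is a tree with two leaves and $T/2$ edges, so it is a path whose ends have positions differing by $T/2$. Since $\Gamma$ is connected, all collision vertices have positions $i$ or $i+T/2$ for a single $i$. Replacing each piece with one edge turns $\Gamma$ into the required bipartite map. ∎

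**Comparison with [BK22].** In our notation, the full main theorem of [BK22] states, for free products, that
$$\delta\le\begin{cases}2\left[\frac1N\left(n-\left[\frac{l+1}2\right]\right)\right]&\text{for even }\delta,\\[4pt]2\left[\frac1N\left(n-\max\left(0,\left[\frac{l+1-N}2\right]\right)\right)\right]-1&\text{for odd }\delta.\end{cases}$$
For $\delta=2j$, this says that $2jN+l\le2n$. For $\delta=2j-1$, it says that $jN\le n$ and $2jN+l-N\le2n$. In both cases it is equivalent to $(*)$, and so follows from a) and b). If all letters have infinite order, take $N>n$ in b) to get $\delta\le0$.

## References

[Be22] V. Bereznyuk, *Powers with minimal commutator length in free products of groups*, arXiv:2206.05795.

[BK22] V. Yu. Bereznyuk and A. A. Klyachko, *Commutator length of powers in free products of groups*, Proc. Edinburgh Math. Soc. 65 (2022). arXiv:2008.02861.

[Cal09] D. Calegari, *scl*, MSJ Memoirs 20, Mathematical Society of Japan, 2009.

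[Ch18] L. Chen, *Spectral gap of scl in free products*, Proc. Amer. Math. Soc. 146 (2018), 3143–3151.

[CH19] L. Chen and N. Heuer, *Spectral gap of scl in graphs of groups and 3-manifolds*, arXiv:1910.14146.

[CFL16] M. Clay, M. Forester and J. Louwsma, *Stable commutator length in Baumslag–Solitar groups and quasimorphisms for tree actions*, Trans. Amer. Math. Soc. 368 (2016). arXiv:1310.3861.

[CER94] L. P. Comerford Jr., C. C. Edmunds and G. Rosenberger, *Commutators as powers in free products of groups*, Proc. Amer. Math. Soc. 122 (1994), 47–52.

[Cull81] M. Culler, *Using surfaces to solve equations in free groups*, Topology 20 (1981), 133–145.

[DH91] A. J. Duncan and J. Howie, *The genus problem for one-relator products of locally indicable groups*, Math. Z. 208 (1991), 225–237.

[How83] J. Howie, *The solution of length three equations over groups*, Proc. Edinburgh Math. Soc. 26 (1983), 89–96.

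[IK18] S. V. Ivanov and A. A. Klyachko, *Quasiperiodic and mixed commutator factorizations in free products of groups*, Bull. London Math. Soc. 50 (2018), 832–844.

[K93] A. A. Klyachko, *A funny property of a sphere and equations over groups*, Comm. Algebra 21 (1993), 2555–2575.

[PP09] M. A. Pascali and C. Petronio, *Surface branched covers and geometric 2-orbifolds*, Trans. Amer. Math. Soc. 361 (2009). arXiv:0709.2026.

[Sch59] M. P. Schützenberger, *Sur l'équation $a^{2+n}=b^{2+m}c^{2+p}$ dans un groupe libre*, C. R. Acad. Sci. Paris 248 (1959), 2435–2436.

[St26] J. Strietelmeier, *Form of words in free products with scl 1/12*, arXiv:2611.29812.
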